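\documentclass[10pt]{amsart}

\usepackage[a4paper,top=3cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\GW}{\mathsf{GW}}
\newcommand{\PT}{\mathsf{PT}}
\newcommand{\GV}{\mathsf{GV}}
\newcommand{\NS}{\mathrm{NS}}

\begin{document}

\title[Castelnuovo bound via Hilbert functions]{Castelnuovo bound for curves in projective 3-folds\\ via Hilbert functions}
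\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H50 (Primary); 13D40, 14N35 (Secondary)}
\keywords{Castelnuovo bound, Hilbert functions, Gopakumar--Vafa invariants.}

\begin{abstract}
Zhiyu Liu bounded the genus of arbitrary one-dimensional subschemes of large degree in a projective 3-fold, and deduced an effective vanishing theorem for Gopakumar--Vafa invariants of Calabi--Yau 3-folds of Picard number one. Liu's proof and its later refinements use wall-crossing in derived categories.

We give a short elementary proof of the genus bound, with the same linear and constant terms, in every characteristic, and with a smaller threshold on the degree. The vanishing theorem follows. The bound holds in any projective scheme without surfaces of small degree, whatever its dimension and singularities.

The proof examines one hyperplane section of the curve. Either its Hilbert function behaves as in the classical proof of Halphen's bound, or the Hilbert function of the curve itself satisfies a cubic lower bound, and the genus is smaller still.
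\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the computation of Gromov--Witten invariants of compact Calabi--Yau 3-folds by Huang, Klemm and Quackenbush \cite{HKQ}, the B-model determines the potential in each genus up to finitely many constants. Every Gopakumar--Vafa invariant $\GV_{g,d}$ that is known to vanish imposes a linear condition on these constants. The expected range of vanishing is the following (cf.~\cite[Conjecture 1.1]{Liu}).

\begin{conjecture}[Castelnuovo bound conjecture]\label{conj}
If $X$ is a Calabi--Yau 3-fold with $\NS(X)=\ZZ H$, where $H$ is ample and $H^3=n$, then $\GV_{g,d}=0$ for all $g>\frac{1}{2n}d^2+\frac12 d+1$.
\end{conjecture}

The first cases were obtained in \cite{LR,AFKPS} from the conjectural inequality of Bayer--Macr\`i--Toda \cite{BMT}. Liu \cite[Theorems 1.2 and 6.4]{Liu} then proved an unconditional statement for large $d$, with the predicted quadratic term. Our purpose is to give a simple proof of that theorem and of the genus bound behind it. For positive integers $D$ and $\nu$, write $D=k\nu-f$ with $0\le f<\nu$, and set
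\begin{equation}\label{eq-G}
\epsilon(D,\nu):=\frac{f(\nu-f)(\nu-1)}{2\nu},\qquad
G(D,\nu):=\frac{1}{2\nu}D^2+\frac{\nu-4}{2}D+1-\epsilon(D,\nu).
\end{equation}
This $\epsilon$ is the correction term of \cite{Liu}, and $0\le\epsilon(D,\nu)\le\nu^2/8$.

\begin{theorem}[Theorem \ref{thm-GV}]\label{intro-GV}
Let $X$, $H$, $n$ be as in Conjecture \ref{conj}, and let $mH$ be very ample. Then $\GV_{g,d}=0$ whenever $d\ge 6n^2m^4$ and
\[g>\frac{1}{2n}d^2+\frac{nm^3-4m}{2}d+1-\epsilon(md,nm^2).\]
\end{theorem}

\subsection{Bounds of the arithmetic genus}

Let $\kk$ be an algebraically closed field of any characteristic. For a $1$-dimensional projective scheme $C$ over $\kk$, put $g(C):=1-\chi(\oh_C)$. The geometric content of Theorem \ref{intro-GV} is the next result, which is \cite[Theorem 1.4 and Corollary 4.11]{Liu} when $X$ has isolated singularities.

\begin{theorem}[Corollary \ref{cor-pic}]\label{intro-pic}
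Let $X$ be a factorial projective 3-fold over $\kk$ with $\NS(X)=\ZZ H$, where $H$ is ample and $H^3=n$. Let $s$ be the least positive integer such that $sH$ is the class of an effective divisor, and let $mH$ be very ample. Then every $1$-dimensional closed subscheme $C\subset X$ with $d:=C.H\ge 6sn^2m^4$ satisfies
\[g(C)\le\frac{1}{2sn}d^2+\frac{snm^3-4m}{2}d+1-\epsilon(md,snm^2).\]
\end{theorem}

In terms of $\nu=snm^2$, this threshold on $d$ is at most $6\nu^2$, while the one constructed in \cite{Liu} exceeds $\max\{6,\nu^{10}\}$. We derive both theorems from one general statement.

\begin{theorem}[Theorem \ref{thm-main}]\label{intro-main}
Let $X\subset\PP^r$ be a closed subscheme whose equations of degree $e$ cut it out set-theoretically, and which contains no integral surface of degree less than $\nu$. Then every $1$-dimensional closed subscheme $C\subset X$ of degree $D\ge 2\nu\max\{e+1,3\nu\}$ satisfies $g(C)\le G(D,\nu)$.
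\end{theorem}

The proof in \cite{Liu} projects $C$ to $\PP^3$ and runs two successive wall-crossing iterations, using the generalized Bogomolov--Gieseker inequality on $\PP^3$ \cite{Macri} and a bound of Macr\`i--Schmidt \cite{MS}. Over $\CC$, for $H$ very ample, Di Gennaro, Rapagnetta and Sabatino \cite{DRS1} found the optimal linear term. They treat curves on a fixed surface by classical methods, but use Liu's iteration to reduce to that case. Building on this, they proved Conjecture \ref{conj} in large degree for complete intersections \cite{DRS2}. Li, Liu, Perry and Zhao \cite{LLPZ} proved a Bogomolov--Gieseker-type inequality for smooth projective varieties in characteristic zero, and deduced the genus bound underlying Conjecture \ref{conj} in all degrees up to an additive constant. All of these arguments rely on tilt-stability. We do not reprove their improvements of the linear term.

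\subsection{The method}

Besides basic properties of Hilbert polynomials, the proof of Theorem \ref{intro-main} uses only linear algebra and Bertini's theorem.

\medskip

\textbf{Step 1: Hyperplane section.} Let $\rho_0,\rho_1,\dots$ be the first differences of the Hilbert function of a general hyperplane section $\Gamma$ of $C$. Castelnuovo's argument \cite{Har82} gives $g(C)\le 1+\sum_i(i-1)\rho_i$. It applies to arbitrary $C$, as in \cite[Section 2]{DRS1}.

\medskip

\textbf{Step 2: No plateau.} Once $\rho_i$ drops below $\min\{i+1,\nu\}$, the sequence is non-increasing. If it then decreases strictly to zero, the count by which Gruson--Peskine \cite{GP} and Harris \cite{Har80} prove Halphen's bound gives $g(C)\le G(D,\nu)$.

\medskip

\textbf{Step 3: A plateau.} Otherwise $0<\rho_j=\rho_{j+1}<\nu$ for some $j$ in this range. As in the work of Davis \cite{Davis} and Bigatti--Geramita--Migliore \cite{BGM}, the equations of $\Gamma$ of degree $j$ then vanish on a curve of degree less than $\nu$. One would like to lift this curve to a surface in $X$, but such lifting fails for non-reduced curves in positive characteristic \cite{Hart}.

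The observation that shortens the proof is that a failure to lift is itself enough. It forces the equations of $C$ of degree $j$ to vanish on a scheme of dimension at least three, so that $C$ imposes at least $\binom{j+3}{3}$ conditions on forms of degree $j$. For the last such $j$, this cubic term pushes $g(C)$ below $G(D,\nu)$.

\medskip

To pass to Theorem \ref{intro-GV} we use, as Liu does, the Gromov--Witten/Pairs correspondence \cite{Pardon} and Gopakumar--Vafa finiteness \cite{DIW}. One must then bound a sum of genera. We do this by placing the curves in distinct fibers of $X\times\PP^1$ and applying Theorem \ref{intro-main} to this 4-fold.

\subsection*{Plan of the paper}

Section \ref{sec-hilb} proves the one algebraic lemma that we need, and Section \ref{sec-hyp} translates it into geometry. Theorems \ref{intro-main} and \ref{intro-pic} are proved in Section \ref{sec-bound}, and Theorem \ref{intro-GV} in Section \ref{sec-app}.

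\subsection*{Notations and conventions}\leavevmode

\begin{itemize}
\item We write $S=\kk[x_0,\dots,x_r]$. A closed subscheme $Z\subset\PP^r$ has saturated homogeneous ideal $I_Z\subset S$ and Hilbert function $h_Z(i):=\dim(S/I_Z)_i$. In particular $h_Z(-1)=0$.
\item A $1$-dimensional closed subscheme $C\subset\PP^r$ may be reducible or non-reduced, and may have isolated or embedded points. If its degree is $D$, then $h_C(i)=iD+1-g(C)$ for $i\gg0$.
\item A Calabi--Yau 3-fold is a smooth complex projective 3-fold with trivial canonical bundle.
\end{itemize}

\section{Hilbert functions}\label{sec-hilb}

The following lemma is the simplest case of the theorems of Macaulay \cite{Macaulay} and Gotzmann \cite{Gotzmann}. We include a direct proof. Its first step is a case of the theorems of Eakin--Sathaye and Green (see \cite{Caviglia}), and the commuting operators in the second step are a standard device (see e.g.~\cite{Mourrain}).

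\begin{lemma}\label{lem-growth}
Let $J\subset S$ be a homogeneous ideal and $B=S/J$. Suppose that $c:=\dim B_j\le j$ for some $j\ge1$.
\begin{enumerate}[(a)]
\item We have $\dim B_{i+1}\le\dim B_i$ for all $i\ge j$.
\item If $\dim B_{j+1}=c$, then the forms in $J_j$ define a finite subscheme of $\PP^r$ of length $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For linear forms $z_1,\dots,z_{j+1}$, put $V_i:=z_1\cdots z_iB_{j-i}$, where $B_{-1}=0$. This gives a chain
\[B_j=V_0\supset V_1\supset\dots\supset V_{j+1}=0.\]
The dimensions of the $V_i$ are constant on a dense open subset $U\subset(S_1)^{j+1}$. There are $j+1$ inclusions and $\dim V_0\le j$, so for some $i$ we have $V_i=V_{i+1}$ throughout $U$. Fix the coordinates $z_{i+1},\dots,z_{j+1}$ of a point of $U$, and put $z:=z_{i+1}$. The condition $z_1\cdots z_iB_{j-i}\subset zB_{j-1}$ on $(z_1,\dots,z_i)$ is closed and holds on a non-empty open set, so it always holds. Since products of linear forms span $S_i$, we get
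\begin{equation}\label{eq-z}
B_j=zB_{j-1}.
\end{equation}
Hence multiplication by $z$ is surjective in all higher degrees, which proves (a).

(b) Replace $J$ with the ideal generated by $J_j$. This leaves $B_j$ unchanged and does not decrease $\dim B_{j+1}$, so by (a) we still have $\dim B_{j+1}=c$. Choose $z$ satisfying \eqref{eq-z} for this $B$. Then $z\colon B_j\to B_{j+1}$ is bijective, and we define endomorphisms $T_0,\dots,T_r$ of $B_j$ by $zT_a(w)=x_aw$. For $u\in B_{j-1}$ we have
\[T_a(zu)=x_au,\qquad zT_aT_b(zu)=x_ax_bu.\]
By the second identity and \eqref{eq-z}, the $T_a$ commute. So we have a linear map
\[\varphi\colon S\to B_j,\qquad F\mapsto F(T_0,\dots,T_r)(z^j),\]
whose kernel is an ideal. By the first identity, applied $j$ times, $\varphi|_{S_j}$ is the quotient map $S_j\to B_j$. Thus $\varphi(J)=0$. Moreover, $z(T_0,\dots,T_r)$ is the identity, so $\varphi(zF)=\varphi(F)$ for all $F$. Therefore $\varphi$ induces a surjection $B_i\to B_j$ for every $i\ge j$. Together with (a), this gives $\dim B_i=c$ for all $i\ge j$.
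\end{proof}

\section{Hyperplane sections}\label{sec-hyp}

\subsection{General hyperplanes}

Let $Z\subset\PP^r$ be a non-empty closed subscheme. We call a linear form $x$ \emph{general for $Z$} if the hyperplane $V(x)$ satisfies two conditions:
\begin{enumerate}[(i)]
\item it contains no associated point of $Z$;
\item for each $2$-dimensional irreducible component $Y$ of $Z_{\mathrm{red}}$, the scheme $Y\cap V(x)$ is irreducible and generically reduced, so that its support is an integral curve of degree $\deg Y$.
\end{enumerate}
By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jouanolou}, these conditions hold on a dense open subset of $S_1$, in any characteristic.

By (i), $x$ is a non-zero-divisor on $S/I_Z$, so
\begin{equation}\label{eq-section}
h_Z(i)-h_Z(i-1)=\dim\big(S/(I_Z+(x))\big)_i\ge h_{Z\cap V(x)}(i).
\end{equation}
The equality shows that $Z\cap V(x)$ is finite of length $c>0$ if and only if $Z$ has dimension $1$ and degree $c$. Summing the inequality gives, by induction on $\dim Z$,
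\begin{equation}\label{eq-lower}
h_Z(j)\ge\binom{j+\dim Z}{\dim Z}\qquad\text{for all }j\ge0.
\end{equation}

\subsection{Envelopes}

\begin{definition}
For $j\ge1$, the \emph{$j$-th envelope} $Z^{(j)}$ of $Z$ is the closed subscheme of $\PP^r$ defined by the forms in $(I_Z)_j$.
\end{definition}

We have $Z^{(1)}\supset Z^{(2)}\supset\cdots$ and $Z^{(j)}=Z$ for $j\gg0$. Thus $Z$ has only finitely many envelopes, and some linear form is general for all of them at once. Also, $Z\subset W$ implies $Z^{(j)}\subset W^{(j)}$.

The next proposition is the key step.

\begin{proposition}\label{prop-key}
Let $C\subset\PP^r$ be a $1$-dimensional closed subscheme, and let $x$ be general for all envelopes of $C$. Put $\Gamma:=C\cap V(x)$ and $\rho_i:=h_\Gamma(i)-h_\Gamma(i-1)$. Suppose that $\rho_j\le j$ for some $j\ge1$.
\begin{enumerate}[(a)]
\item We have $\rho_{j+1}\le\rho_j$.
\item If $\rho_{j+1}=\rho_j>0$, then either $C^{(j)}$ contains an integral surface of degree at most $\rho_j$, or $h_C(j)\ge\binom{j+3}{3}$.
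\end{enumerate}
\end{proposition}

\begin{proof}
Let $y$ be general for all envelopes of $\Gamma$, and put $J:=I_\Gamma+(y)$. Then $\dim(S/J)_i=\rho_i$ by \eqref{eq-section}, so (a) follows from Lemma \ref{lem-growth}(a).

In the situation of (b), the forms in $J_j$ define $\Gamma^{(j)}\cap V(y)$, which is finite of length $\rho_j$ by Lemma \ref{lem-growth}(b). So $\Gamma^{(j)}$ has dimension $1$ and degree $\rho_j$. Hence there is an integral curve
\[E\subset\Gamma^{(j)}\subset C^{(j)}\cap V(x)\qquad\text{with }\deg E\le\rho_j.\]
Let $Y$ be an irreducible component of $(C^{(j)})_{\mathrm{red}}$ containing $E$. As $x$ vanishes on $E$ but not on $Y$, we have $\dim Y\ge2$. If $\dim Y=2$, then $\deg Y=\deg E\le\rho_j$ by (ii). If $\dim Y\ge3$, then $(I_C)_j\subset I_Y$ and \eqref{eq-lower} give $h_C(j)\ge h_Y(j)\ge\binom{j+3}{3}$.
\end{proof}

To make the thresholds explicit, we use a classical fact (cf.~\cite{Mumford}).

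\begin{lemma}\label{lem-cone}
If $X\subset\PP^r$ is integral of degree $e$, then $X^{(e)}=X$ as sets.
\end{lemma}

\begin{proof}
Let $a=\dim X$ and let $p\notin X$ be a closed point. Choose a linear subspace of dimension $r-a-2$, possibly empty, that misses the cone over $X$ with vertex $p$. Projection from it maps $X$ onto a hypersurface in $\PP^{a+1}$ of degree at most $e$, which does not contain the image of $p$. The equation of this hypersurface pulls back to a form in $I_X$ of degree at most $e$ that does not vanish at $p$.
\end{proof}

\section{Bounds of the genus}\label{sec-bound}

We begin with the count behind Halphen's bound (cf.~\cite{GP,Har80}). Fix $\nu\ge1$. Given a sequence $(\rho_i)_{i\ge0}$ of non-negative integers with finite sum, we say that an index $i$ is \emph{low} if $\rho_i<\min\{i+1,\nu\}$. For $i\ge-1$ we write $t_i(\rho):=\sum_{l>i}\rho_l$.

\begin{lemma}\label{lem-count}
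Suppose that $D:=\sum_i\rho_i\ge\nu^2$, and that $\rho_{i+1}\le\max\{\rho_i-1,0\}$ for every low index $i$. Then $1+\sum_i(i-1)\rho_i\le G(D,\nu)$.
\end{lemma}

\begin{proof}
Write $D=k\nu-f$ with $0\le f<\nu$. Let $(\sigma_i)_{i\ge0}$ be obtained from the sequence
\begin{equation}\label{eq-ci}
1,2,\dots,\nu-1,\underbrace{\nu,\dots,\nu}_{k-\nu+1},\nu-1,\dots,2,1,0,0,\dots
\end{equation}
by deleting the term $f$ from the descending part. Then $t_{-1}(\sigma)=D=t_{-1}(\rho)$.

We claim that $t_i(\rho)\le t_i(\sigma)$ for all $i$. If $i$ is the first index where this fails, then $\rho_i<\sigma_i\le\min\{i+1,\nu\}$. So $i$ is low, and from there on $\rho$ decreases strictly until it vanishes. On the other hand, after position $i$ the sequence $\sigma$ takes all the values $1,\dots,\sigma_i-1$ with at most one exception. Hence
\[t_i(\rho)\le\binom{\rho_i}{2}\le\binom{\sigma_i-1}{2}\le t_i(\sigma),\]
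a contradiction. Summing the claim over $i\ge0$ gives $\sum i\rho_i\le\sum i\sigma_i$.

The non-zero terms of \eqref{eq-ci} have sum $k\nu$ and are symmetric about $(k+\nu-2)/2$. The deleted term has index $k+\nu-1-f$, and the later terms move one place to the left. Therefore
\[\sum_i(i-1)\rho_i\le\sum_i(i-1)\sigma_i=\frac{k\nu(k+\nu-4)}{2}-f(k+\nu-2-f)-\binom f2=G(D,\nu)-1,\]
where the last equality is obtained by substituting $k=(D+f)/\nu$.
\end{proof}

\subsection{Curves in projective schemes}

\begin{theorem}\label{thm-main}
Let $e,\nu\ge1$ be integers, and let $X\subset\PP^r$ be a closed subscheme with $X^{(e)}=X$ as sets. Assume that $X$ contains no integral surface of degree less than $\nu$. Then every $1$-dimensional closed subscheme $C\subset X$ of degree $D\ge2\nu\max\{e+1,3\nu\}$ satisfies
\[g(C)\le G(D,\nu).\]
\end{theorem}

\begin{proof}
Take $\Gamma$ and $\rho$ as in Proposition \ref{prop-key}. The $\rho_i$ are non-negative with sum $D$, and $h_\Gamma(i)=D-t_i(\rho)$. For $j\ge-1$ and $l\gg0$, summing \eqref{eq-section} gives
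\[lD+1-g(C)=h_C(l)\ge h_C(j)+\sum_{i=j+1}^{l}\big(D-t_i(\rho)\big),\]
that is,
\begin{equation}\label{eq-cast}
g(C)-1\le jD-h_C(j)+\sum_{i>j}t_i(\rho).
\end{equation}
If $i$ is low, then $\rho_{i+1}\le\rho_i$ by Proposition \ref{prop-key}(a), so $i+1$ is low as well. We call a low index $j$ a \emph{plateau} if $\rho_{j+1}=\rho_j>0$.

\medskip

\textbf{Case 1.} \emph{There is no plateau.}

Then $\rho$ satisfies the hypotheses of Lemma \ref{lem-count}. For $j=-1$, the inequality \eqref{eq-cast} reads $g(C)-1\le\sum_i(i-1)\rho_i$, so $g(C)\le G(D,\nu)$.

\medskip

\textbf{Case 2.} \emph{There is a plateau.}

Let $j$ be the last one. Starting from $\rho_{j+1}\le\nu-1$, the sequence decreases strictly until it vanishes, so
\[\sum_{i>j}t_i(\rho)\le\sum_{a=0}^{\nu-1}\binom a2=\binom\nu3\le\frac{\nu^3}{6}.\]
Put $u:=j+2$. We claim that
\begin{equation}\label{eq-claim}
uD-h_C(j)\le\frac{D^2}{2\nu}.
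\end{equation}
This is clear if $u\le D/(2\nu)$. Otherwise $u>\max\{e+1,3\nu\}$, so $j\ge e$ and $u\ge3\nu+1$. Then $C^{(j)}\subset X^{(e)}$ contains no integral surface of degree at most $\rho_j$, because $\rho_j<\nu$. Proposition \ref{prop-key}(b) now gives
\[h_C(j)\ge\binom{j+3}{3}=\frac{u(u^2-1)}{6}\ge\frac{\nu u^2}{2}\ge uD-\frac{D^2}{2\nu},\]
the last inequality being $(D-\nu u)^2\ge0$. This proves \eqref{eq-claim}.

Substituting into \eqref{eq-cast}, we obtain
\[g(C)\le\frac{D^2}{2\nu}-2D+1+\frac{\nu^3}{6}=G(D,\nu)-\Big(\frac{\nu D}{2}-\frac{\nu^3}{6}-\epsilon(D,\nu)\Big).\]
The expression in parentheses is positive, since $D\ge6\nu^2$ and $\epsilon(D,\nu)\le\nu^2/8$.
\end{proof}

\subsection{Projective 3-folds of Picard number one}

\begin{corollary}\label{cor-pic}
Let $X$ be a factorial projective 3-fold over $\kk$ with $\NS(X)=\ZZ H$, where $H$ is ample and $H^3=n$. Let $s$ be the least positive integer such that $sH$ is the class of an effective divisor, and let $mH$ be very ample. Then every $1$-dimensional closed subscheme $C\subset X$ with $d:=C.H\ge6sn^2m^4$ satisfies
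\[g(C)\le G(md,snm^2)=\frac{1}{2sn}d^2+\frac{snm^3-4m}{2}d+1-\epsilon(md,snm^2).\]
\end{corollary}

\begin{proof}
Being normal and of Picard number one, $X$ is integral. Embed it by $mH$. Its degree is $e:=nm^3$, so $X^{(e)}=X$ as sets by Lemma \ref{lem-cone}. An integral surface in $X$ is a Cartier divisor of class $aH$ with $a\ge s$, so its degree is at least $\nu:=snm^2$. Since $s\le m$, we have $\nu\le e$, and the degree of $C$ satisfies
\[D=md\ge6sn^2m^5=6\nu e\ge2\nu\max\{e+1,3\nu\}.\]
Thus Theorem \ref{thm-main} applies.
\end{proof}

\begin{remark}
Theorem \ref{thm-main} also gives the bound for 3-folds $X\subset\PP^r$ of arbitrary Picard number in \cite[Theorem 4.9]{Liu}. That bound is $g(C)\le G(D,n_H)$ for large $D$, where $n_H\le\deg X$ is the least degree of a prime divisor lying in a member of $|\oh_X(k)|$ for some $1\le k\le\frac43\deg X$. By Lemma \ref{lem-cone}, an integral surface $Y\subset X$ of degree $a<n_H$ would lie on a hypersurface of degree $a$ containing no component of $X$, against the definition of $n_H$. So we may take $\nu=n_H$. The hypotheses made there on the singularities of $X$ and the embedding dimension of $C$ are not needed.
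\end{remark}

\section{Applications}\label{sec-app}

In this section $\kk=\CC$ and $X$ is a Calabi--Yau 3-fold. The letter $\beta$ runs over the non-zero effective classes in $\mathrm H_2(X,\ZZ)$, of which there are finitely many in each degree.

\subsection{Curve-counting invariants}

The Gopakumar--Vafa invariants $\GV_{g,\beta}$ are defined from the connected Gromov--Witten invariants $\GW_{g,\beta}$ by
\begin{equation}\label{eq-GV}
\sum_{\beta}\sum_{g\ge0}\GW_{g,\beta}\,\lambda^{2g-2}t^\beta
=\sum_{\beta}\sum_{g\ge0}\sum_{a\ge1}\frac{\GV_{g,\beta}}{a}\Big(2\sin\frac{a\lambda}{2}\Big)^{2g-2}t^{a\beta}.
\end{equation}
When $\NS(X)=\ZZ H$, we put $\GV_{g,d}:=\sum_{\beta.H=d}\GV_{g,\beta}$.

A stable pair \cite{PT} is a map $\oh_X\to F$ with $F$ a pure $1$-dimensional sheaf and with $0$-dimensional cokernel. Let $\PT_{k,\beta}$ be the virtual number of stable pairs with $\chi(F)=k$ and $[F]=\beta$, and put $\PT_\beta(q):=\sum_k\PT_{k,\beta}q^k$. The image of a stable pair is the structure sheaf of a subscheme, so
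\begin{equation}\label{eq-PT}
\PT_{k,\beta}\ne0\ \Longrightarrow\ \chi(\oh_C)\le k\text{ for some $1$-dimensional subscheme $C\subset X$ of class }\beta.
\end{equation}

We quote two general results on these invariants. Part (a) was conjectured in \cite{PT}, following \cite{MNOP}. Neither part gives an effective bound on the genus.

\begin{theorem}\label{thm-input}\leavevmode
\begin{enumerate}[(a)]
\item \textup{(Pardon \cite{Pardon})} Each $\PT_\beta(q)$ is the Laurent expansion at $q=0$ of a rational function. Under the substitution $q=-\exp(\sqrt{-1}\lambda)$, the series $\log\big(1+\sum_\beta\PT_\beta(q)t^\beta\big)$ becomes the left side of \eqref{eq-GV}.
\item \textup{(Doan--Ionel--Walpuski \cite{DIW})} For each $\beta$, only finitely many $\GV_{g,\beta}$ are non-zero.
\end{enumerate}
\end{theorem}

\subsection{Vanishing of Gopakumar--Vafa invariants}

Passing through stable pairs is the strategy of \cite{LR,Liu}. The product with $\PP^1$ below takes the place of the numerical estimate in \cite[Lemma 6.5]{Liu}.

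\begin{theorem}\label{thm-GV}
Let $X$ be a Calabi--Yau 3-fold with $\NS(X)=\ZZ H$, where $H$ is ample and $H^3=n$, and let $mH$ be very ample. If $d\ge6n^2m^4$ and
\[g>G(md,nm^2)=\frac{1}{2n}d^2+\frac{nm^3-4m}{2}d+1-\epsilon(md,nm^2),\]
then $\GV_{g,\beta}=0$ for every $\beta$ with $\beta.H=d$. In particular, $\GV_{g,d}=0$.
\end{theorem}

\begin{proof}
Put $y=-q=\exp(\sqrt{-1}\lambda)$, so that $(2\sin\frac\lambda2)^2=2-y-y^{-1}$. By Theorem \ref{thm-input}(b),
\[P_\beta(y):=\sum_{g\ge0}\GV_{g,\beta}\,(2-y-y^{-1})^{g-1}\]
is a rational function. The right side of \eqref{eq-GV} is $\sum_{\beta,a}\frac1aP_\beta(y^a)t^{a\beta}$, so Theorem \ref{thm-input}(a) and M\"obius inversion give
\begin{equation}\label{eq-mobius}
\sum_\beta P_\beta(y)t^\beta=\sum_{a\ge1}\frac{\mu(a)}{a}\log\Big(1+\sum_\beta\PT_\beta(-y^a)t^{a\beta}\Big).
\end{equation}
This is an identity of series in $t$ with coefficients in $\CC(y)$. We expand these coefficients at $y=0$.

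Fix $\beta$ with $\beta.H=d$ for which some $\GV_{g,\beta}$ is non-zero, and let $g$ be the largest such genus. We must show that $g\le G(md,nm^2)$. The monomial $y^{1-g}t^\beta$ occurs on the left of \eqref{eq-mobius}. Every monomial on the right is a product of monomials $y^{k_i}t^{\beta_i}$ with $\PT_{k_i,\beta_i}\ne0$, repetitions allowed. By \eqref{eq-PT}, there are $1$-dimensional subschemes $C_1,\dots,C_l\subset X$ with
\[\sum_iC_i.H=d,\qquad\sum_i\chi(\oh_{C_i})\le1-g.\]
Choose distinct points $p_1,\dots,p_l\in\PP^1$ and set
\[C:=\bigsqcup_iC_i\times\{p_i\}\subset X\times\PP^1.\]
Then $g\le g(C)$.

Put $\nu:=nm^2$ and $e:=nm^3$, and note that $e\ge2$ as $X\not\cong\PP^3$. Embed $X$ in $\PP^r$ by $mH$, and then embed $\PP^r\times\PP^1$ by $\oh(1,\nu)$. We check the hypotheses of Theorem \ref{thm-main} for $C\subset X\times\PP^1$.
\begin{itemize}
\item The image of $\PP^r\times\PP^1$ is a rational normal scroll, which is cut out by quadrics. Let $w_0,w_1$ be coordinates on $\PP^1$. By Lemma \ref{lem-cone}, $X\times\PP^1$ is the zero set on the scroll of the forms $F(x_0w_b^\nu,\dots,x_rw_b^\nu)$ with $F\in(I_X)_e$ and $b\in\{0,1\}$. These have degree $e$ in the new coordinates, so $(X\times\PP^1)^{(e)}=X\times\PP^1$ as sets.
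\item Let $A$ be the pullback of $mH$, and let $\Phi$ be the class of a fiber $X\times\{p\}$. An integral surface $Y\subset X\times\PP^1$ has degree $A^2.Y+2\nu A.\Phi.Y$, and both terms are non-negative. If $Y$ lies in a fiber, then $A^2.Y\ge\nu$ because $\NS(X)=\ZZ H$. Otherwise $A.\Phi.Y\ge1$. In both cases $\deg Y\ge\nu$.
\item The degree of $C$ is $md\ge6\nu e\ge2\nu\max\{e+1,3\nu\}$.
\end{itemize}
Therefore $g\le g(C)\le G(md,nm^2)$.
\end{proof}

\end{document}
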